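\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=3.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{problem}[thm]{Problem}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{Theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\ee}{\varepsilon}
\newcommand{\ave}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\bbx}{\boldsymbol{X}}
\newcommand{\bby}{\boldsymbol{Y}}
\newcommand{\bbz}{\boldsymbol{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\tv}{\rho_{\mathrm{TV}}}
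\newcommand{\bn}[1]{\|#1\|_{\square}}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\df}{def}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Sharp concentration estimates for random arrays]{Sharp concentration estimates for functions of finite random arrays, with and without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bbx$ be a finite-valued, approximately spreadable, $d$-dimensional random array on $[n]$ that is approximately independent on boxes. Dodos, Tyros and Valettas proved that every $L_p$-bounded function of $\bbx$ is concentrated after conditioning on the subarray determined by a suitable interval of length $k$, provided that $n\ge C$ and the errors are at most $1/C$, where $C=\exp(O(k^d))$. We show that the optimal $C$ is $\exp(\Theta(k^{d-1}))$ for every $d\ge2$. For boolean two-dimensional arrays we determine it up to a factor independent of $k$: it is $\Theta(2^k)$. We also remove the symmetry assumption. An arbitrary array with values in an $m$-element set that is box independent on average satisfies the same estimate for most $k$-element sets, and in this setting the optimal constant is $m^{(1+o(1))\binom kd}$ in every dimension.
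\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

\subsection{Motivation}

A function of many independent random variables may be far from constant if it is not smooth. Dodos, Kanellopoulos and Tyros \cite{DKT16} showed that a bound on its $L_p$ norm, for some $p>1$, is nevertheless enough for a conditional form of concentration: there is a long interval of variables such that integrating out all the others leaves an almost constant function. Dodos, Tyros and Valettas \cite{DTVa} extended this to random arrays with dependent entries, assuming an approximate symmetry of the distribution and an approximate independence on boxes.

We address two questions about their theorem. How large can the subarray on which we condition be? And is the symmetry needed?

\subsection{Random arrays}

We use the terminology of \cite{DTVa}. A \emph{$d$-dimensional random array} on a finite set $V$ of integers is a family $\bbx=\langle X_s:s\in\binom Vd\rangle$ of random variables; usually $V=[n]=\{1,\dots,n\}$. For $J\subseteq V$ we write $\bbx_J=\langle X_s:s\in\binom Jd\rangle$, and $\cf_J$ is the $\sigma$-algebra generated by $\bbx_J$. Both are trivial if $|J|<d$. The array is \emph{$\eta$-spreadable} if, whenever $|J|=|K|$, the laws of $\bbx_J$ and $\bbx_K$ are within $\eta$ in the total variation distance $\tv$; here $J$ and $K$ are identified by the increasing bijection. It is \emph{spreadable} if this holds with $\eta=0$.

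\begin{defn}[Boxes and their defects]\label{d:box}
The \emph{box} determined by integers $i_1<\dots<i_{2d}$ is the family $B$ of the $2^d$ sets that consist of one point from each of the pairs $\{i_1,i_2\},\dots,\{i_{2d-1},i_{2d}\}$. The box determined by $1,\dots,2d$ is denoted by $\mathrm{Box}(d)$. If $\bbx$ takes values in a finite set $\cx$ and $a\in\cx$, we set
\[
\df(B,a)\coloneqq\prob\Big(\bigcap_{s\in B}[X_s=a]\Big)-\prod_{s\in B}\prob(X_s=a).
\]
\end{defn}

For instance, if $\bbx$ is boolean and two-dimensional, then
\[
\df(\mathrm{Box}(2),1)=\ave[X_{\{1,3\}}X_{\{1,4\}}X_{\{2,3\}}X_{\{2,4\}}]-\ave[X_{\{1,3\}}]\,\ave[X_{\{1,4\}}]\,\ave[X_{\{2,3\}}]\,\ave[X_{\{2,4\}}].
\]
A real-valued function $f$ is \emph{$p$-normalized} if $\ave[f(\bbx)]=0$ and $\|f(\bbx)\|_{L_p}=1$. We say that $f(\bbx)$ is \emph{$\ee$-concentrated on $I\subseteq[n]$} if for every $J\subseteq I$ with $|J|\ge d$,
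\begin{equation}\label{e:conc}
\prob\big(\big|\ave[f(\bbx)\,|\,\cf_J]\big|\le\ee\big)\ge1-\ee.
\end{equation}

\subsection{The concentration estimate}

We begin with boolean two-dimensional arrays. The result to be improved is the following.

\begin{Theorem}[{\cite[Theorem 1.4]{DTVa}}]
Let $1<p\le2$, $0<\ee\le1$, $k\ge2$ and $C=\exp\big(3200\,k^2\ee^{-8}(p-1)^{-2}\big)$. If $n\ge C$ and $\bbx$ is a boolean, $(1/C)$-spreadable, two-dimensional random array on $[n]$ with $|\df(\mathrm{Box}(2),1)|\le1/C$, then for every $p$-normalized $f$ there is an interval $I$ of length $k$ on which $f(\bbx)$ is $\ee$-concentrated.
\end{Theorem}

Our first result identifies the correct value of $C$.

\begin{thm}\label{t:main}
There is an absolute constant $c$ such that the theorem above holds with
\begin{equation}\label{e:C2}
C=2^k\,(2/\ee)^{c/(p-1)}.
\end{equation}
If $\ee\le1/9$, then it is false with $C=2^{k-8}(3\ee)^{-p/(p-1)}$.
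\end{thm}

Thus the largest admissible length is $k=\log_2C-O_{p,\ee}(1)$, whereas \cite{DTVa} gives a length of order $\ee^4(p-1)\sqrt{\log C}$. The dependence on $\ee$ and $p$ in \eqref{e:C2} is also correct, up to the value of $c$.

For $d$-dimensional arrays with values in an $m$-element set, the constant in \cite[Theorem~5.1]{DTVa} is $\exp\big(O_d(\ee^{-4d}(p-1)^{-d}k^d\ln m)\big)$. Let $C^*$ denote the optimal constant. Theorem~\ref{t:gen} and Proposition~\ref{p:lower} give the following, for fixed $d$, $p$ and $\ee\le1/9$.
\begin{enumerate}
\item[---] If $d=1$, then $C^*=\Theta(k^2m^2)$.
\item[---] If $d=2$ and $m$ is a prime power, then $C^*=m^{k+O(1)}$.
\item[---] For all $d\ge2$ and $m\ge2$,
\begin{equation}\label{e:window}
\frac1d\binom{k-1}{d-1}-O(1)\le\log_mC^*\le\binom{k-1}{d-1}+O(k^{d-2}).
\end{equation}
\end{enumerate}
So the order of $\log C^*$ is determined in every dimension. We do not determine its leading coefficient when $d\ge3$, or when $d=2$ and $m$ is not a prime power; see Problem~\ref{pr:open}.

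\subsection{Removing the symmetry}

Our second result makes no assumption of spreadability, and it allows the entries to have different laws. Box independence is needed only on average.

\begin{thm}\label{t:nosym2}
There is an absolute constant $c$ with the following property. Let $1<p\le2$, $0<\ee\le1$, $k\ge2$ and
\[
C=2^{\binom k2+ck}\,(2/\ee)^{c/(p-1)}.
\]
Let $n\ge C$, and let $\bbx$ be any boolean two-dimensional random array on $[n]$ such that the average of $\max\{\df(B,1),0\}$ over all boxes $B$ is at most $1/C$. Then for every $p$-normalized $f$, the random variable $f(\bbx)$ is $\ee$-concentrated on at least $(1-\ee)\binom nk$ of the $k$-element subsets of $[n]$.
\end{thm}

The general version is Theorem~\ref{t:nosym}. Its constant is $m^{(1+o(1))\binom kd}$, and this is optimal for all $d$ and $m$ by Proposition~\ref{p:lowernosym}. One cannot ask for an interval in this setting (Remark~\ref{r:interval}). Comparing with \eqref{e:window}, we see that spreadability lowers the order of $\log C$ from $k^d$ to $k^{d-1}$.

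\subsection{Basic steps of the proof}

In \cite{DTVa} the probability of each pattern on a subarray is estimated separately, and the errors are then summed over all patterns. We estimate total variation distances directly, in three steps.

First, the uniform convexity of the box norms turns a box defect of size $\vartheta$ into a bound for the $2^d$-th power of a box norm that is \emph{linear} in $\vartheta$. Second, we prove a sampling estimate: if the box norm of an $r$-dimensional array is small, then its restriction to a random $k$-element set is almost independent of any given bounded function. The loss is the number $m^{\binom kr}$ of patterns, up to a lower order factor. With $r=d$ this gives Theorem~\ref{t:nosym2}. Third, for spreadable arrays we fix a realization of $\bbx$ and apply the sampling estimate with $r=d-1$ to the link of a random vertex. This allows us to add the vertices of an interval one at a time, and it accounts for the exponent $d-1$.

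The first step also improves the ``propagation of randomness'' theorem \cite[Theorem~3.2]{DTVa}. In Theorem~\ref{t:prop} we replace its exponent $4^{-d}$ by the optimal exponent $2^{1-d}$.

\subsection{Related work}

The closest earlier work is \cite{DTVa}. From it we take the setting and the martingale argument that leads from approximate dissociativity to concentration; that argument goes back to \cite{Tao06,DKT16}. The companion paper \cite{DTVb} relates box independence to box uniformity by means of a decomposition theorem with iterated exponential bounds. The uniform convexity inequality that we use is due to Hatami \cite{Ha09}.

Exposing vertices one at a time and bounding a second moment is a known way to compare latent space graphs with Erd\H{o}s--R\'enyi graphs. In particular, Liu and R\'acz \cite{LR21} obtained a general bound in this way, and Bangachev and Bresler \cite{BB23} used it to find a logarithmic threshold for random Cayley graphs. For $r=1$, the kernel in the proof of Proposition~\ref{p:sample} is a regularized form of the one in \cite{LR21}. That proof also follows the pattern of the leftover hash lemma \cite{ILL89}. Induced subgraphs of logarithmic size in pseudorandom graphs were counted by Basak, Bhamidi, Chakraborty and Nobel \cite{BBCN16}, under uniform degree and codegree conditions; they use an inner product graph to show optimality, as we do in the appendix. Lemma~\ref{l:count} is a version of the usual edge-by-edge counting argument; compare \cite{CFZ14}.

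\subsection{Organization of the paper}

Sections~\ref{sec2} and~\ref{sec3} contain the first two steps. Theorem~\ref{t:main} and its higher-dimensional version are proved in Section~\ref{sec4}, and arrays without symmetry are treated in Section~\ref{sec5}. Section~\ref{sec6} concerns propagation of randomness. The lower bounds are in Appendix~\ref{app}.

Throughout, $\cx$ is a set with $m\ge2$ elements, and $c_d$ is a positive constant that depends only on $d$ and may change from line to line. Finite sets of integers carry the uniform probability measure, and $\avg$ denotes a uniform average.

\section{From box independence to box uniformity}\label{sec2}

\subsection{Box norms}

Let $g$ be a real function on a product $\Omega_1\times\dots\times\Omega_r$ of finite probability spaces. Its \emph{box norm} \cite{Go07} is given by
\[
\bn g^{2^r}=\ave_{v^0,v^1}\prod_{\epsilon\in\{0,1\}^r}g(v^\epsilon),
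\]
where $v^0,v^1$ are independent points of the product and $v^\epsilon=(v_1^{\epsilon_1},\dots,v_r^{\epsilon_r})$. The dimension $r$ is always the number of variables of the function. We need the following standard facts; see \cite[Appendix B]{GT10}.
\begin{enumerate}
\item[(B1)] We have $\big|\ave\prod_\epsilon g_\epsilon(v^\epsilon)\big|\le\prod_\epsilon\bn{g_\epsilon}$ (the Gowers--Cauchy--Schwarz inequality).
\item[(B2)] The box norm is a seminorm. It is bounded by the supremum norm, and it does not change if the variables are permuted.
\item[(B3)] If $u$ is a product of $[-1,1]$-valued functions, each of which omits at least one of the $r$ variables, then $|\ave[gu]|\le\bn g$.
\end{enumerate}
If $g(v,\omega)$ is a function of $r+1$ variables, then the definition gives
\begin{equation}\label{e:slice}
\bn g^{2^{r+1}}=\ave_{v^0,v^1}\Big(\ave_\omega\prod_{\epsilon\in\{0,1\}^r}g(v^\epsilon,\omega)\Big)^2=\ave_{\omega,\omega'}\bn{g(\cdot,\omega)\,g(\cdot,\omega')}^{2^r}.
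\end{equation}
The next lemma is a case of the Clarkson inequalities of Hatami \cite{Ha09}. We include the short proof.

\begin{lem}\label{l:clarkson}
If $g,h$ are functions of $r$ variables and $q=2^r$, then
\[
\bn{g+h}^q+\bn{g-h}^q\le2^{q-1}\big(\bn g^q+\bn h^q\big).
\]
\end{lem}

\begin{proof}
Expand the left-hand side. Terms containing an odd number of copies of $h$ cancel, so by (B1) it is at most $2\sum_{j\text{ even}}\binom qj\bn g^{q-j}\bn h^j$. Now use the inequality $x^{q-j}y^j\le(1-j/q)x^q+(j/q)y^q$, the symmetry $j\leftrightarrow q-j$, and $\sum_{j\text{ even}}\binom qj=2^{q-1}$.
\end{proof}

\subsection{Spreadable arrays}

For a tuple $v=(v_1,\dots,v_d)$ of integers, let $\one_<(v)$ be the indicator of $v_1<\dots<v_d$. For an increasing tuple we write $X_v$ for $X_{\{v_1,\dots,v_d\}}$, and any expression multiplied by $\one_<(v)$ is zero on the other tuples. We shall use the following observation twice.
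\begin{enumerate}
\item[($*$)] If $v^0_i\ne v^1_i$ for all $i$ and all the tuples $v^\epsilon$ are increasing, then these $2^d$ tuples form a box.
\end{enumerate}

\begin{lem}\label{l:spread}
Let $\bbx$ be an $\cx$-valued, $\eta$-spreadable, $d$-dimensional random array on $[n]$, and let $\mu$ be the law of the entry $X_{[d]}$. Let $a\in\cx$ and $\vartheta\ge0$ be such that $\df(B,a)\le\vartheta$ for every box $B$. Let $V_1,\dots,V_d\subseteq[n]$ have at least $N$ elements each, and define a random function on $V_1\times\dots\times V_d$ by
\[
U_a(v)\coloneqq\one_<(v)\big(\one_{[X_v=a]}-\mu(a)\big).
\]
Then $\ave\bn{U_a}^{2^d}\le c_d(\vartheta+\eta+1/N)$.
\end{lem}

\begin{proof}
Set $q=2^d$, $W(v)=\one_<(v)\one_{[X_v=a]}$ and $\overline W=\ave W$. The probability that $v_i^0=v_i^1$ for some $i$ is at most $d/N$. Hence, by ($*$),
\[
\ave\bn W^q-\bn{\overline W}^q=\avg_{v^0,v^1}\Big(\ave\prod_\epsilon W(v^\epsilon)-\prod_\epsilon\overline W(v^\epsilon)\Big)\le\vartheta+\frac dN.
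\]
Jensen's inequality gives $\ave\bn{W+\overline W}^q\ge2^q\bn{\overline W}^q$. So, by Lemma~\ref{l:clarkson},
\[
\ave\bn{W-\overline W}^q\le2^{q-1}\big(\ave\bn W^q-\bn{\overline W}^q\big)\le2^{q-1}(\vartheta+d/N).
\]
Finally, $U_a$ and $W-\overline W$ differ pointwise by at most $\min\{\eta,1\}$.
\end{proof}

\subsection{Arbitrary arrays}

Without symmetry, we treat the sample point as one more variable. There is no loss in assuming that the underlying probability space $\Omega$ is finite. For $a\in\cx$ let
\begin{equation}\label{e:avdef}
\vartheta_a(\bbx)\coloneqq\avg_B\,\max\{\df(B,a),0\},
\end{equation}
the average being over the $\binom n{2d}$ boxes of $[n]$.

\begin{lem}\label{l:arb}
Let $\bbx$ be an $\cx$-valued, $d$-dimensional random array on $[n]$, where $n\ge2d$, and let $a\in\cx$. The function $U_a(v,\omega)\coloneqq\one_<(v)\big(\one_{[X_v=a]}(\omega)-\prob(X_v=a)\big)$ on $[n]^d\times\Omega$ satisfies
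\[
\bn{U_a}^{2^{d+1}}\le c_d\big(\vartheta_a(\bbx)+1/n\big).
\]
\end{lem}

\begin{proof}
Set $q=2^d$ and $W(v,\omega)=\one_<(v)\one_{[X_v=a]}(\omega)$. For a function $g$ on $[n]^d\times\Omega$, let $\overline g$ be its average over $\omega$, still viewed as a function of $d+1$ variables. The second formula in \eqref{e:slice} and Jensen's inequality show that $\bn g\ge\bn{\overline g}$. Thus $\bn{W+\overline W}\ge2\bn{\overline W}$, and Lemma~\ref{l:clarkson} yields
\[
\bn{U_a}^{2q}\le2^{2q-1}\big(\bn W^{2q}-\bn{\overline W}^{2q}\big).
\]
Each box arises from $2^d$ pairs $(v^0,v^1)$, and $2^d\binom n{2d}\le n^{2d}$. Also $x^2-y^2\le2\max\{x-y,0\}$ for $x,y\in[0,1]$. By ($*$) and the first formula in \eqref{e:slice}, the difference in parentheses is therefore at most $2\vartheta_a(\bbx)+d/n$.
\end{proof}

\section{The sampling estimate}\label{sec3}

\subsection{The main result}

Let $\bby$ be an $\cx$-valued, $r$-dimensional random array on a set $V$, defined on a finite probability space $\Omega$. For each $t\in\binom Vr$ let $\mu_t$ be a probability measure on $\cx$, not necessarily the law of $Y_t$. For $K\subseteq V$ let $\mu_K$ be the product of the $\mu_t$ over $t\in\binom Kr$. Define functions on $V^r\times\Omega$ by
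\[
U_a(v,\omega)\coloneqq\one_<(v)\big(\one_{[Y_v=a]}(\omega)-\mu_v(a)\big),
\]
and set $\xi\coloneqq\max_{a\in\cx}\bn{U_a}$. Since $\sum_aU_a=0$, we have
\begin{equation}\label{e:omit}
\xi\le\sum_{a\in\cs}\bn{U_a}\qquad\text{whenever $\cs\subseteq\cx$ and $|\cs|=m-1$.}
\end{equation}

\begin{prop}\label{p:sample}
Let $k\ge r\ge1$ and $|V|\ge k^2$. For every $g\colon\Omega\to[-1,1]$,
\begin{equation}\label{e:sample}
\avg_{K\in\binom Vk}\ \sum_{\ba\in\cx^{\binom Kr}}\Big|\ave\big[g\,(\one_{[\bby_K=\ba]}-\mu_K(\ba))\big]\Big|\le\Big(m^{\binom kr+c_rk^{r-1}}\,\xi^{2^{r+1}}\Big)^{2^{-r-2}}.
\end{equation}
\end{prop}

What matters here is the ratio between the exponents of $m$ and $\xi$ inside the parentheses. It is responsible for the sharp constants in Theorems~\ref{t:main} and~\ref{t:nosym2}.

\subsection{A counting lemma}

Set $L\coloneqq\binom kr$. For $x\in V^k$ and $e=\{i_1<\dots<i_r\}\subseteq[k]$ write $x_e=(x_{i_1},\dots,x_{i_r})$. For $h\colon V^r\to\rr$ let
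\[
t(h)\coloneqq\avg_{x\in V^k}\prod_{e\in\binom{[k]}r}h(x_e).
\]

\begin{lem}\label{l:count}
Let $A\ge1$ and $\Delta\coloneqq A^{rk^{r-1}}$. If $0\le h\le A$ and $0\le h_0\le1$, then
\[
|t(h)-t(h_0)|\le\big(1+\Delta\bn{h-h_0}\big)^L-1.
\]
\end{lem}

\begin{proof}
Put $\sigma=\Delta\bn{h-h_0}$. For disjoint $E,E_0\subseteq\binom{[k]}r$ let
\[
t(E,E_0)=\avg_x\prod_{e\in E}h(x_e)\prod_{e\in E_0}h_0(x_e),
\]
and let $T_j$ be the maximum of $t(E,E_0)$ subject to $|E|\le j$. Then $T_0\le1$.

Suppose that $|E|=j$ and $e\in E$. Moving $e$ from $E$ to $E_0$ changes $t(E,E_0)$ by $\avg_x(h-h_0)(x_e)P_1P_2$ in absolute value. Here $P_1$ collects the factors indexed by the other sets that meet $e$, and $P_2$ collects those indexed by sets disjoint from $e$. There are at most $rk^{r-1}$ factors in $P_1$. Each is bounded by $A$ and omits a variable of $e$. So, once the variables outside $e$ are fixed, (B3) gives $|\avg_{x_e}(h-h_0)(x_e)P_1|\le\sigma$. The function $P_2$ is nonnegative, does not depend on $x_e$, and has average at most $T_{j-1}$. The change is therefore at most $\sigma T_{j-1}$.

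It follows that $T_j\le(1+\sigma)^j$. Moving all $L$ sets in turn, we get $|t(h)-t(h_0)|\le\sum_{j=1}^L\sigma(1+\sigma)^{j-1}=(1+\sigma)^L-1$.
\end{proof}

\subsection{Proof of Proposition \ref{p:sample}}

Set
\[
q\coloneqq2^r,\qquad\tau\coloneqq\frac1{8q},\qquad A\coloneqq\frac m\tau,\qquad\Delta\coloneqq A^{rk^{r-1}},\qquad\zeta\coloneqq r!\,\xi.
\]
In this proof, $P\lesssim Q$ means that $P\le m^{c_rk^{r-1}}Q$. Since $m\ge2$, this notation absorbs bounded powers of $m$, $A$ and $\Delta$, as well as constants depending on $r$.

\subsubsection{Step 1: passing to independent points}

For $v\in V^r$ with distinct coordinates, let $Y_v$ and $\mu_v$ be the entry and the measure indexed by $\{v_1,\dots,v_r\}$. If $v$ has a repeated coordinate, let $Y_v$ be a fixed element of $\cx$ and let $\mu_v$ be the point mass at that element. Put
\[
u_a(v,\omega)\coloneqq\one_{[Y_v=a]}(\omega)-\mu_v(a).
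\]
This is the sum of the $r!$ functions obtained from $U_a$ by permuting the coordinates of $v$, so $\bn{u_a}\le\zeta$. By expanding the norms and using \eqref{e:slice}, we see that for every $\phi\colon V^r\to[0,A]$,
\begin{equation}\label{e:weights}
\ave_\omega\bn{\phi\,u_a(\cdot,\omega)}^q\le A^q\zeta^q,\qquad\ave_{\omega,\omega'}\bn{\phi\,u_a(\cdot,\omega)\,u_a(\cdot,\omega')}^q\le A^q\zeta^{2q}.
\end{equation}
(For the first estimate one also applies the Cauchy--Schwarz inequality in $v^0,v^1$.)

For $x\in V^k$ and $\ba=(a_e)\in\cx^{\binom{[k]}r}$ define
\[
\Phi_\omega(x,\ba)\coloneqq\prod_e\one_{[Y_{x_e}=a_e]}(\omega)-\prod_e\mu_{x_e}(a_e),\qquad S(g)\coloneqq\avg_x\sum_{\ba}\big|\ave_\omega[g(\omega)\Phi_\omega(x,\ba)]\big|.
\]
As $|V|\ge k^2$, at least half of the $x\in V^k$ have distinct coordinates. Hence the left-hand side of \eqref{e:sample} is at most $2S(g)$. Setting $\Xi\coloneqq m^L\zeta^{2q}$, it suffices to show that
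\begin{equation}\label{e:goal}
S(g)\lesssim\Xi^{1/(4q)}.
\end{equation}
We have $\sum_{\ba}|\Phi_\omega(x,\ba)|\le2$, and so we may assume that $\Xi\le1$. In particular, $\zeta\le1$.

\subsubsection{Step 2: the kernel}

Let $w_v(a)\coloneqq\mu_v(a)+1/A$, so that $\sum_aw_v(a)=1+\tau$ and $1/w_v(a)\le A$. Consider the positive semidefinite kernel
\[
\kappa(\omega,\omega')\coloneqq\avg_x\sum_{\ba}\frac{\Phi_\omega(x,\ba)\,\Phi_{\omega'}(x,\ba)}{\prod_ew_{x_e}(a_e)}.
\]
Expanding the numerator gives
\begin{equation}\label{e:kernel}
\kappa(\omega,\omega')=t(h_{\omega\omega'})-t(h_\omega)-t(h_{\omega'})+t(h_0),
\end{equation}
where
\[
h_{\omega\omega'}(v)\coloneqq\frac{\one_{[Y_v(\omega)=Y_v(\omega')]}}{w_v(Y_v(\omega))},\qquad h_\omega(v)\coloneqq\frac{\mu_v(Y_v(\omega))}{w_v(Y_v(\omega))},\qquad h_0(v)\coloneqq\sum_a\frac{\mu_v(a)^2}{w_v(a)}.
\]
The first function takes values in $[0,A]$, and the other two in $[0,1]$. We also need $h_*(v)\coloneqq\sum_a\mu_v(a)/w_v(a)$. By the concavity of $s\mapsto s/(s+1/A)$,
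\[
0\le h_*\le\lambda\coloneqq\frac m{1+\tau},
\]
and $\lambda\ge1$. Define
\begin{align*}
\sigma(\omega)&\coloneqq\max\big\{\bn{h_\omega-h_0},\ \bn{h_{\omega\omega}-h_*}\big\},\\
\sigma(\omega,\omega')&\coloneqq\bn{h_{\omega\omega'}-h_\omega-h_{\omega'}+h_0}.
\end{align*}
The three functions inside these norms are, respectively,
\[
\sum_a\frac{\mu_v(a)\,u_a(v,\omega)}{w_v(a)},\qquad\sum_a\frac{u_a(v,\omega)}{w_v(a)},\qquad\sum_a\frac{u_a(v,\omega)\,u_a(v,\omega')}{w_v(a)}.
\]
Thus \eqref{e:weights} and the triangle inequality yield
\begin{equation}\label{e:sigma}
\ave\,\sigma(\omega)\le2mA\zeta,\qquad\big(\ave\,\sigma(\omega,\omega')^q\big)^{1/q}\le mA\zeta^2.
\end{equation}

\subsubsection{Step 3: good points and good pairs}

Let
\[
G\coloneqq\Big\{\omega:\Delta\sigma(\omega)\le\frac\tau{3L}\Big\},\qquad H\coloneqq\Big\{(\omega,\omega'):\Delta\sigma(\omega,\omega')\le\frac\tau3\Big\}.
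\]
By \eqref{e:sigma} and Markov's inequality,
\begin{equation}\label{e:bad}
\prob(\Omega\setminus G)\lesssim L\zeta,\qquad(\prob\otimes\prob)(\Omega^2\setminus H)\lesssim\zeta^{2q}.
\end{equation}

Let $\omega\in G$. Lemma~\ref{l:count}, applied to $h_{\omega\omega}/\lambda$ and $h_*/\lambda$, gives $t(h_{\omega\omega})\le\lambda^L(1+\tau/(3L))^L\le2\lambda^L$. So $\kappa(\omega,\omega)\le3\lambda^L$ by \eqref{e:kernel}. Since $\kappa$ is positive semidefinite,
\begin{equation}\label{e:crude}
|\kappa(\omega,\omega')|\le3\lambda^L\qquad\text{for all }(\omega,\omega')\in G^2.
\end{equation}

If $(\omega,\omega')\in G^2\cap H$, then each of $h_{\omega\omega'}$, $h_\omega$, $h_{\omega'}$ is at distance at most
\[
\sigma(\omega,\omega')+\sigma(\omega)+\sigma(\omega')\le\tau/\Delta
\]
from $h_0$ in the box norm. We have $(1+s)^L-1\le Ls(1+\tau)^L$ for $0\le s\le\tau$. Hence \eqref{e:kernel} and Lemma~\ref{l:count} give
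\begin{equation}\label{e:fine}
|\kappa(\omega,\omega')|\le3L\Delta(1+\tau)^L\big(\sigma(\omega,\omega')+\sigma(\omega)+\sigma(\omega')\big).
\end{equation}

\subsubsection{Step 4: completion of the proof}

We apply the Cauchy--Schwarz inequality in $(x,\ba)$ with the weights $\prod_ew_{x_e}(a_e)$, whose sum over $\ba$ is $(1+\tau)^L$. Using \eqref{e:fine} on $H$ and \eqref{e:crude} off $H$, together with \eqref{e:sigma} and \eqref{e:bad}, we obtain
\[
S(g\one_G)^2\le(1+\tau)^L\,\ave\big[\one_{G^2}|\kappa|\big]\lesssim L(1+\tau)^{2L}\zeta+m^L\zeta^{2q}.
\]
Moreover, $S(g)\le S(g\one_G)+2\prob(\Omega\setminus G)$. Finally, $\zeta\le2^{-L/(2q)}\Xi^{1/(2q)}$ and $\ln2>1/2$, so
\[
L\zeta\le L(1+\tau)^{2L}\zeta\le Le^{L/(4q)}2^{-L/(2q)}\,\Xi^{1/(2q)}\le c_r\,\Xi^{1/(2q)}.
\]
These estimates and \eqref{e:bad} imply \eqref{e:goal}. \qed

\section{Proof of Theorem \ref*{t:main} and its higher-dimensional version}\label{sec4}

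\subsection{The main result}

For $c>0$ set
\[
\Gamma_c\coloneqq\begin{cases}k^2m^2&\text{if }d=1,\\ m^{\binom{k-1}{d-1}+ck^{d-2}}&\text{if }d\ge2.\end{cases}
\]

\begin{thm}\label{t:gen}
For every $d\ge1$ there is $c=c(d)$ with the following property. Let $1<p\le2$, $0<\ee\le1$, $k\ge d$ and
\[
C\coloneqq\Gamma_c\cdot(2/\ee)^{c/(p-1)}.
\]
Let $n\ge C$, and let $\bbx$ be an $\cx$-valued, $(1/C)$-spreadable, $d$-dimensional random array on $[n]$. Suppose that $\df(\mathrm{Box}(d),a)\le1/C$ for all $a$ in some set $\cs\subseteq\cx$ with $|\cs|=m-1$. Then for every $p$-normalized $f$ there is an interval $I$ of $[n]$ with $|I|=k$ on which $f(\bbx)$ is $\ee$-concentrated.
\end{thm}

The case $d=m=2$ is the first assertion of Theorem~\ref{t:main}, because $2^c\le(2/\ee)^{c/(p-1)}$. The second assertion follows from Proposition~\ref{p:lower}(ii).

We record a simple fact about defects. If the joint laws of the entries on two boxes, possibly of two different arrays, are within $\rho$ in total variation, then
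\begin{equation}\label{e:stable}
\text{their defects differ by at most }(2^d+1)\rho.
\end{equation}

\subsection{Decoupling an interval from its past}

Set $\theta\coloneqq2^{-d-1}$.

\begin{prop}\label{p:dec}
There is $c_0=c_0(d)$ with the following property. Let $k\ge d$, $0<\delta\le1/\Gamma_{c_0}$ and $n\ge\max\{1/\delta,6k^2\}$. Let $\bbx$ be an $\cx$-valued, $\delta$-spreadable, $d$-dimensional random array on $[n]$ such that $\df(\mathrm{Box}(d),a)\le\delta$ for all $a\in\cs$, where $|\cs|=m-1$. Let $\mu$ be the law of the entry $X_{[d]}$. If $0\le\ell\le n/3$ and $I=\{\ell+1,\dots,\ell+k\}$, then
\[
\tv\Big(\mathrm{Law}(\bbx_{[\ell]},\bbx_I),\ \mathrm{Law}(\bbx_{[\ell]})\otimes\mu^{\otimes\binom kd}\Big)\le c_d\,(\Gamma_{c_0}\delta)^\theta.
\]
\end{prop}

\begin{proof}
Put $N=\lfloor n/3\rfloor\ge k^2$, $V=\{\ell+1,\dots,\ell+N\}$ and $V'=\{\ell+N+1,\dots,\ell+2N\}$. By \eqref{e:stable}, every box has defect at most $(2^d+2)\delta$ at each $a\in\cs$. So the functions $U_a$ of Lemma~\ref{l:spread}, on $V^{d-1}\times V'$, satisfy
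\begin{equation}\label{e:Ua}
\ave\bn{U_a}^{2^d}\le c_d\delta\qquad(a\in\cs).
\end{equation}

Fix $j\in\{d-1,\dots,k-1\}$, and set $L_j=\binom j{d-1}$ and $\pi_j=\mu^{\otimes L_j}$. For a $j$-element set $K$ and an integer $y$ larger than its elements, define the \emph{link}
\[
\bbx_{K,y}\coloneqq\Big\langle X_{t\cup\{y\}}:t\in\binom K{d-1}\Big\rangle.
\]
For $K\in\binom Vj$ let $\nu_K$ be the empirical distribution of the links $\bbx_{K,y}$, $y\in V'$. It is a random probability measure. We claim that
\begin{equation}\label{e:link}
\avg_{K\in\binom Vj}\ave\|\nu_K-\pi_j\|_{\ell_1}\le\beta_j\coloneqq\begin{cases}c_d\,m\sqrt\delta&\text{if }d=1,\\ \big(m^{L_j+c_0k^{d-2}}\delta\big)^\theta&\text{if }d\ge2.\end{cases}
\end{equation}
If $d=1$, then $\|\nu_K-\pi_j\|_{\ell_1}=\sum_{a\in\cx}\bn{U_a}\le2\sum_{a\in\cs}\bn{U_a}$, and the claim follows from \eqref{e:Ua}. If $d\ge2$, fix a realization of $\bbx$ and apply Proposition~\ref{p:sample} with $r=d-1$, with $j$ in place of $k$, and with
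\[
\Omega=V',\qquad Y_t(y)=X_{t\cup\{y\}},\qquad\mu_t=\mu,\qquad g=1.
\]
The functions $U_a$ of that proposition are those in \eqref{e:Ua}. Hence $\ave\,\xi^{2^d}\le c_dm^{2^d}\delta$ by \eqref{e:omit}. Taking expectations in \eqref{e:sample} and using the concavity of $s\mapsto s^\theta$, we get \eqref{e:link} for a suitable $c_0$.

Choose $K\in\binom Vj$ with $\ave\|\nu_K-\pi_j\|_{\ell_1}\le\beta_j$. The $\ell_1$ distance between
\[
\avg_{y\in V'}\mathrm{Law}\big(\bbx_{[\ell]\cup K},\bbx_{K,y}\big)\qquad\text{and}\qquad\mathrm{Law}\big(\bbx_{[\ell]\cup K}\big)\otimes\pi_j
\]
equals
\[
\sum_{\mathbf b,\ba}\Big|\ave\big[\one_{[\bbx_{[\ell]\cup K}=\mathbf b]}(\nu_K(\ba)-\pi_j(\ba))\big]\Big|\le\beta_j.
\]
Now let $I_j=\{\ell+1,\dots,\ell+j\}$, and let $Q_j$ be the law of $(\bbx_{[\ell]},\bbx_{I_j})$. For each $y\in V'$, the increasing bijection from $[\ell]\cup K\cup\{y\}$ onto $[\ell+j+1]$ fixes $[\ell]$, maps $K$ onto $I_j$, and sends $y$ to $\ell+j+1$. Also, $\bbx_{I_{j+1}}$ consists of $\bbx_{I_j}$ and the link $\bbx_{I_j,\ell+j+1}$. Spreadability therefore gives
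\[
\tv(Q_{j+1},Q_j\otimes\pi_j)\le\beta_j+2\delta.
\]

Since $Q_{d-1}$ is the law of $\bbx_{[\ell]}$ and $\sum_jL_j=\binom kd$, the distance to be estimated is at most $\sum_{j=d-1}^{k-1}(\beta_j+2\delta)$. If $d=1$, this is at most $c_d\,km\sqrt\delta\le c_d(\Gamma_{c_0}\delta)^\theta$. If $d\ge2$, the integers $L_j$ are strictly increasing. So $\sum_j\beta_j\le\beta_{k-1}/(1-2^{-\theta})$, and $k\le L_{k-1}+d-1\le c_d2^{\theta L_{k-1}}$. The required bound follows in this case too.
\end{proof}

\subsection{Completion of the proof}

The following truncation reduces the problem to bounded functions.

\begin{fact}\label{f:trunc}
Let $f$ be $p$-normalized, let $0<\gamma\le1$, and set $g\coloneqq\gamma^{1/p}f(\bbx)\one_{[|f(\bbx)|\le\gamma^{-1/p}]}$. Then $|g|\le1$, and for every $I\subseteq[n]$,
\[
\big\|\ave[f(\bbx)\,|\,\cf_I]\big\|_{L_1}\le\gamma^{-1/p}\big\|\ave[g\,|\,\cf_I]-\ave[g]\big\|_{L_1}+2\gamma^{1-1/p}.
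\]
If the left-hand side is at most $\ee^2$, then $f(\bbx)$ is $\ee$-concentrated on $I$.
\end{fact}

\begin{proof}
The $L_1$ norm of $f(\bbx)-\gamma^{-1/p}g$ is at most $\gamma^{1-1/p}$, which gives the inequality. For the last assertion, condition further on $\cf_J$ and apply Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gen}]
Let $\delta=1/C$. If $c\ge c_0$ is large in terms of $d$, then $C\ge6k^2$, and Proposition~\ref{p:dec} applies. Denote its bound by $\beta$.

Let $g$ be a function of $\bbx$ with $|g|\le1$. Set $M=\lfloor n/(3k)\rfloor\ge n/(6k)$ and $g_i=\ave[g\,|\,\cf_{[ik]}]$ for $0\le i\le M$. The increments of this martingale are orthogonal, so there is $i\in[M]$ with $\|g_i-g_{i-1}\|_{L_2}\le M^{-1/2}$. Put $\ell=(i-1)k$ and $I=\{\ell+1,\dots,\ell+k\}$. Since $\cf_I\subseteq\cf_{[ik]}$,
\[
\ave[g\,|\,\cf_I]-\ave[g]=\ave[g_i-g_{i-1}\,|\,\cf_I]+\ave\big[g_{i-1}-\ave[g]\,\big|\,\cf_I\big].
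\]
The $L_1$ norm of the last term is $\ave[(g_{i-1}-\ave[g])\,u(\bbx_I)]$ for some $u$ with $|u|\le1$. The integrand is a function of $(\bbx_{[\ell]},\bbx_I)$ bounded by $2$, and it has mean zero under the product law in Proposition~\ref{p:dec}. So this norm is at most $4\beta$. Using $k\le c_d\Gamma_{c_0}$, we conclude that
\[
\big\|\ave[g\,|\,\cf_I]-\ave[g]\big\|_{L_1}\le\sqrt{6k\delta}+4\beta\le\gamma\coloneqq c_d\,(\ee/2)^{c\theta/(p-1)}.
\]
Here $c_d$ does not depend on $c$. For $c$ large we have $\gamma\le1$ and $3\gamma^{1-1/p}\le3\gamma^{(p-1)/2}\le\ee^2$. It remains to apply this to the function $g$ of Fact~\ref{f:trunc}.
\end{proof}

\section{Random arrays without symmetry}\label{sec5}

The following theorem contains Theorem~\ref{t:nosym2}. Recall the averaged defect $\vartheta_a(\bbx)$ from \eqref{e:avdef}.

\begin{thm}\label{t:nosym}
For every $d\ge1$ there is $c=c(d)$ with the following property. Let $1<p\le2$, $0<\ee\le1$, $k\ge d$ and
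\[
C\coloneqq m^{\binom kd+ck^{d-1}}\,(2/\ee)^{c/(p-1)}.
\]
Let $n\ge C$, and let $\bbx$ be any $\cx$-valued, $d$-dimensional random array on $[n]$ such that $\vartheta_a(\bbx)\le1/C$ for all $a$ in some set $\cs\subseteq\cx$ with $|\cs|=m-1$. Then for every $p$-normalized $f$, the random variable $f(\bbx)$ is $\ee$-concentrated on at least $(1-\ee)\binom nk$ of the sets $I\in\binom{[n]}k$.
\end{thm}

\begin{proof}
For $c$ large we have $n\ge\max\{k^2,2d\}$. We use Proposition~\ref{p:sample} with $r=d$, $V=[n]$, $\bby=\bbx$, and with $\mu_s$ the law of $X_s$. By Lemma~\ref{l:arb} and \eqref{e:omit}, $\xi^{2^{d+1}}\le c_dm^{2^{d+1}}/C$. If $|g|\le1$, then
\[
\big\|\ave[g\,|\,\cf_I]-\ave[g]\big\|_{L_1}=\sum_{\ba}\Big|\ave\big[(g-\ave[g])(\one_{[\bbx_I=\ba]}-\mu_I(\ba))\big]\Big|.
\]
Applying \eqref{e:sample} to $(g-\ave[g])/2$, we find that for $c$ large
\[
\avg_{I\in\binom{[n]}k}\big\|\ave[g\,|\,\cf_I]-\ave[g]\big\|_{L_1}\le\gamma\coloneqq2\,(\ee/2)^{c\,2^{-d-2}/(p-1)}.
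\]
Increasing $c$ if necessary, we have $\gamma\le1$ and $3\gamma^{1-1/p}\le\ee^3$. By Fact~\ref{f:trunc}, the average over $I$ of $\|\ave[f(\bbx)\,|\,\cf_I]\|_{L_1}$ is at most $\ee^3$. So this norm exceeds $\ee^2$ for at most an $\ee$-fraction of the sets $I$, and $f(\bbx)$ is $\ee$-concentrated on all the others.
\end{proof}

\begin{rem}\label{r:interval}
Intervals cannot be guaranteed here. Let $b=\lfloor k/2\rfloor$, and assume that $\binom bd>2^d$. Split $[n]$ into consecutive blocks of length $b$ and a shorter remainder. Choose $\bbx$ uniformly among the boolean arrays for which the sum of the entries of $\bbx_J$ has the same parity for all blocks $J$. Any $2^d$ entries are independent, so all defects vanish. However, every interval $I$ of length $k$ contains a block, and so the common parity is a uniform random bit that is $\cf_I$-measurable.
\end{rem}

\section{Propagation of randomness}\label{sec6}

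In \cite[Theorem 3.2]{DTVa}, for families $\cf$ that cover at most $n/2$ points, the left-hand side of \eqref{e:prop} below is bounded by $36\cdot2^d|\cf|\,(n^{-4^{-d}}+\eta^{4^{-d}}+\vartheta^{4^{-d}})$. Lemma~\ref{l:spread} leads to the following improvement.

\begin{thm}\label{t:prop}
Let $\bbx$ be an $\cx$-valued, $\eta$-spreadable, $d$-dimensional random array on $[n]$. Let $\cs\subseteq\cx$ and $\vartheta\ge0$ be such that $\df(B,a)\le\vartheta$ for every box $B$ and every $a\in\cs$. Let $\cf\subseteq\binom{[n]}d$ be nonempty, let $a_s\in\cs$ for $s\in\cf$, and set $\delta\coloneqq\vartheta+\eta+|\cf|/n$. Then
\begin{equation}\label{e:prop}
\Big|\prob\Big(\bigcap_{s\in\cf}[X_s=a_s]\Big)-\prod_{s\in\cf}\prob(X_s=a_s)\Big|\le c_d\min\big\{|\cf|\,\delta^{2^{-d}},\ 2^{|\cf|}\,\delta^{2^{1-d}}\big\}.
\end{equation}
The exponent $2^{1-d}$ cannot be increased, even for $|\cf|=2$.
\end{thm}

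We need one more consequence of the Cauchy--Schwarz inequality.

\begin{lem}\label{l:two}
Let $\mathcal G$ be a finite family of at least two $d$-element sets. There are distinct $s,s'\in\mathcal G$ such that, for all finite probability spaces $V_i$ and all functions $U_e\colon\prod_{i\in e}V_i\to[-1,1]$,
\[
\Big|\ave_x\prod_{e\in\mathcal G}U_e(x_e)\Big|\le\bn{U_s}\,\bn{U_{s'}}.
\]
\end{lem}

\begin{proof}
We use induction on $d$. If the members of $\mathcal G$ are pairwise disjoint, which is always the case for $d=1$, then the expectation factorizes and (B3) applies. Otherwise, some point $i$ lies in at least two members. Write $U_e^y$ for $U_e$ with the $i$-th variable set equal to $y$. By the Cauchy--Schwarz inequality in the other variables, the square of the left-hand side is at most
\[
\ave_{y,y'}\,\ave_x\prod_{e\ni i}U_e^yU_e^{y'}\le\ave_{y,y'}\bn{U_s^yU_s^{y'}}\,\bn{U_{s'}^yU_{s'}^{y'}},
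\]
where $s,s'$ come from the inductive hypothesis for the family $\{e\setminus\{i\}:i\in e\in\mathcal G\}$. Since $2\le2^{d-1}$, H\"older's inequality and \eqref{e:slice} bound this by $\bn{U_s}^2\bn{U_{s'}}^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:prop}]
We may assume that $\delta\le1$. Choose successive intervals $V_i\subseteq[n]$, indexed by $i\in\bigcup\cf$, each with at least $n/(2d|\cf|)$ elements. Let $\mu$ be the law of $X_{[d]}$, and define $U_s(x_s)=\one_{[X_{x_s}=a_s]}-\mu(a_s)$ on $\prod_{i\in s}V_i$. By Lemma~\ref{l:spread}, $\ave\bn{U_s}^{2^d}\le c_d\delta$. By spreadability, up to an error of $(|\cf|+1)\eta$, the difference in \eqref{e:prop} equals
\[
\ave\,\avg_x\prod_{s\in\cf}\big(\mu(a_s)+U_s(x_s)\big)-\prod_{s\in\cf}\mu(a_s).
\]
Telescoping and (B3) give the first bound. For the second, expand the product. The terms with exactly one factor $U_s$ have absolute value at most $\eta$. By Lemma~\ref{l:two} and H\"older's inequality, those with at least two have absolute value at most $c_d\delta^{2/2^d}$.

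For optimality, let $\bbx$ be identically zero with probability $1/2$, and otherwise let its entries be independent Bernoulli variables with mean $z$. This array is spreadable for every $n$, and $\df(B,1)\le z^{2^d}$. Any two distinct entries have covariance $z^2/4$.
\end{proof}

\appendix

\section{Examples}\label{app}

Throughout the appendix, $1<p\le2$, $0<\ee\le1/9$, $k\ge d$, $n\ge\max\{k,2d\}$ is arbitrary, and
\[
\alpha\coloneqq(3\ee)^{p/(p-1)}\le1/9.
\]

\subsection{Mixtures}

All our examples are mixtures, as are those of \cite[Appendix A]{DTVa}.

\begin{lem}\label{l:plant}
Let $\bbz,\bbz'$ be $\cx$-valued, $d$-dimensional random arrays on $[n]$. Suppose that for every $I\in\binom{[n]}k$, the probability that $\bbz'_I$ lies in the support of $\bbz_I$ is at most $2/3$. Let $\bbx$ have law $\alpha\,\mathrm{Law}(\bbz)+(1-\alpha)\,\mathrm{Law}(\bbz')$. Then there is a $p$-normalized $f$ such that $f(\bbx)$ is not $\ee$-concentrated on any $I\in\binom{[n]}k$.
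\end{lem}

\begin{proof}
Let $D$ be the support of $\bbz$, and let $z=\prob(\bbx\in D)\ge\alpha$. Fix $I$, and let $E\in\cf_I$ be the event that $\bbx_I$ is outside the support of $\bbz_I$. Then $\prob(E)\ge(1-\alpha)/3>\ee$, and $E$ is disjoint from $[\bbx\in D]$. In particular, $z<1$. Set $f=(\one_D-z)/\|\one_D(\bbx)-z\|_{L_p}$. The denominator is at most $2z^{1/p}$, so on $E$ we have $|\ave[f(\bbx)\,|\,\cf_I]|\ge z^{1-1/p}/2\ge3\ee/2$.
\end{proof}

\subsection{Spreadable arrays}

The next proposition shows that Theorem~\ref{t:gen} fails for $C\le1/\vartheta$. The defects are small in absolute value, so the same is true for the two-sided formulation in \cite{DTVa}.

\begin{prop}\label{p:lower}
In each of the following cases there are a spreadable, $\cx$-valued, $d$-dimensional random array $\bbx$ on $[n]$ with $|\df(\mathrm{Box}(d),a)|\le\vartheta$ for at least $m-1$ values of $a$, and a $p$-normalized $f$, such that $f(\bbx)$ is not $\ee$-concentrated on any $k$-element set.
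\begin{enumerate}
\item[(i)] $d=1$ and $\vartheta=\alpha\,k^{-2}(m-1)^{-2}$.
\item[(ii)] $d=2$ and $\vartheta=10\,\alpha\,q^{4-k}$, where $q\le m$ is a prime power.
\item[(iii)] $d\ge2$ and $\vartheta=\alpha\,m^{c_d-\frac1d\binom{k-1}{d-1}}$.
\end{enumerate}
In cases \emph{(ii)} and \emph{(iii)} the bound on the defect holds for all $a\in\cx$.
\end{prop}

\begin{proof}
In each case we apply Lemma~\ref{l:plant} to two spreadable arrays.

(i) Let $\bbz$ be constant, equal to $a_0\in\cx$. Let $\bbz'$ have independent entries that take each value $a\ne a_0$ with probability $z=1/(k(m-1))$. Then $\bbz'_I$ is identically $a_0$ with probability $(1-1/k)^k\le2/3$. The defect at $a\ne a_0$ is $\alpha(1-\alpha)z^2$.

(ii) Identify a subset of $\cx$ with $\ff_q$; the other symbols are not used and have defect zero. Let $k'$ be the even member of $\{k-1,k\}$, and let $\langle\cdot,\cdot\rangle$ be a nondegenerate alternating form on $\ff_q^{k'-2}$. For independent uniform vectors $y_1,\dots,y_n$ in this space and $i<j$, set $Z_{\{i,j\}}=\langle y_i,y_j\rangle$. Let $\bbz'$ have independent entries, uniform in $\ff_q$.

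The alternating matrix defined by $\bbz$ on any $k'$ indices is singular. A uniformly random alternating $k'\times k'$ matrix is nonsingular with probability
\[
\prod_{i=1}^{k'/2}(1-q^{1-2i})\ge\frac12\Big(1-\frac16\Big)>\frac13.
\]
Indeed, its first row is nonzero with probability $1-q^{1-k'}$, and in that case the Schur complement of a nonsingular $2\times2$ principal block containing the first index is again uniform. So Lemma~\ref{l:plant} applies.

The vectors $y_1,y_2$ are linearly dependent with probability at most $2q^{3-k'}\le2q^{4-k}$. Given any independent pair $y_1,y_2$, the four entries of $\bbz$ on $\mathrm{Box}(2)$ are independent and uniform. Hence the law of $\bbx$ on $\mathrm{Box}(2)$ is within $2\alpha q^{4-k}$ of the uniform one, and \eqref{e:stable} gives the claim.

(iii) Put $L=\binom kd$ and $N=\max\{1,\lfloor m^{L/k}/2\rfloor\}$. Then $N^k\le m^L/2$ and $N\ge m^{L/k}/4$. Let $y_1,\dots,y_n$ be independent and uniform in $[N]$. For a function $h$ from the subsets of $[N]$ to $\cx$, set $Z_s=h(\{y_i:i\in s\})$. Let $\bbz'$ have independent uniform entries. Since $\bbz_I$ takes at most $N^k$ values, Lemma~\ref{l:plant} applies.

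We claim that $h$ can be chosen so that the law of $\bbz$ on $\mathrm{Box}(d)$ is within $c_dm^{2^{d-1}}/N$ of the uniform one. We may assume that $N\ge2d$. The points $y_1,\dots,y_{2d}$ are distinct with probability at least $1-2d^2/N$. Let $P_h$ be the law of $\bbz$ on $\mathrm{Box}(d)$ conditioned on this event, and choose $h$ uniformly at random. Two independent conditioned samples evaluate $h$ at a common $d$-element set with probability at most $4^d/\binom Nd\le c_d/N^2$. If they do not, then they produce the same pattern with probability $m^{-2^d}$ over the choice of $h$. Therefore
\[
\ave_h\sum_{\ba}\big(P_h(\ba)-m^{-2^d}\big)^2=\ave_h\sum_{\ba}P_h(\ba)^2-m^{-2^d}\le\frac{c_d}{N^2},
\]
and the claim follows from the Cauchy--Schwarz inequality. We finish by using \eqref{e:stable} and the identity $L/k=\frac1d\binom{k-1}{d-1}$.
\end{proof}

\subsection{Arrays without symmetry}

We now show that the term $\binom kd$ in Theorem~\ref{t:nosym} is sharp.

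\begin{prop}\label{p:lowernosym}
Let $k\ge d+2$ and $L=\binom kd$. There are an $\cx$-valued, $d$-dimensional random array $\bbx$ on $[n]$ with
\[
\vartheta_a(\bbx)\le c_d\,\alpha\,(mL)^{2^d+1}\,m^{-L}\qquad\text{for all }a\in\cx,
\]
and a $p$-normalized $f$, such that $f(\bbx)$ is not $\ee$-concentrated on any $k$-element set.
\end{prop}

\begin{proof}
Let $q$ be a power of $2$ with $mL\le q<2mL$. Choose $\psi\colon\ff_q\to\cx$ with fibers of size at most $\lceil q/m\rceil$, and let $\mu$ be the image under $\psi$ of the uniform measure. Then $\max_a\mu(a)\le(1+1/L)/m$. Let $R$ be the largest integer with $q^R\le m^L/5$; note that $R\ge0$, because $L\ge3$.

Given vectors $v_s\in\ff_q^R$ for $s\in\binom{[n]}d$, set $Z_s=\psi(v_s\cdot y)$, where $y$ is uniform in $\ff_q^R$. Let $\bbz'$ have independent entries with law $\mu$. The support of $\bbz_I$ has at most $q^R$ points, so it contains $\bbz'_I$ with probability at most $q^Re\,m^{-L}<2/3$. Thus Lemma~\ref{l:plant} applies.

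If the $v_s$ are independent and uniform, then the vectors on a given box are linearly dependent with probability at most $q^{2^d-R}$. Fix a choice for which at most this fraction of the boxes is dependent. On all other boxes $\bbz$ and $\bbz'$ have the same product law, so the defects of $\bbx$ vanish. On the dependent boxes they are at most $(2^d+1)\alpha$, by \eqref{e:stable}. Since $q^R>m^L/(5q)$, the result follows.
\end{proof}

\begin{rem}
If $n^{2d}<q^{R-2^d}$, then a union bound allows us to make the entries on every box exactly independent. So, in the absence of symmetry, $\log n$ must be of order at least $k^d$ even when all defects are zero.
\end{rem}

We end with the main question left open by \eqref{e:window}. For $d=2$ and $m$ a prime power the upper bound there is sharp, but the example in Proposition~\ref{p:lower}(ii) rests on a rank constraint for which we know no substitute in higher dimensions.

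\begin{problem}\label{pr:open}
Fix $d\ge3$, $m\ge2$, $1<p\le2$ and $0<\ee\le1/9$. Does the optimal constant in Theorem~\emph{\ref{t:gen}} satisfy $\log_mC^*=(1+o(1))\,k^{d-1}/d!$ as $k\to\infty$?
\end{problem}

\end{document}
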